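\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\newcommand{\xar}{\longrightarrow}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{projdim}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hilbert functions over hypersurface rings]{A Short Proof that Hilbert Functions of Maximal Cohen-Macaulay Modules over a Hypersurface do not Decrease}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
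Puthenpurakal proved that a maximal Cohen-Macaulay module over a hypersurface
ring of dimension $d>0$ has a non-decreasing Hilbert function. We prove this by
computing the length of the kernel of one multiplication map. No resolution,
derived functor or change of rings is involved. The proof works for any
$\m$-primary ideal with at most $d+1$ generators, whether or not the ring
contains a field, and it leads to the sharp estimate
$(n+1)H(n+1)\geq (n+d)H(n)$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(A,\m)$ is a Noetherian local ring of dimension $d$ and $M$ is a
finitely generated $A$-module. We write $\lambda$ for length and $\mu$ for the
least number of generators. For an ideal $I$ with $\lambda(M/IM)<\infty$ put
\[
G_I(M)=\bigoplus_{n\geq 0}I^nM/I^{n+1}M
\quad\text{and}\quad
H_I(M,n)=\lambda(I^nM/I^{n+1}M).
\]
The subscript is dropped when $I=\m$, and $H(M,-)$ is the \emph{Hilbert function}
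of $M$. We call $M$ \emph{maximal Cohen-Macaulay} (MCM) if $\depth M=d$. The ring
$A$ is a \emph{hypersurface} if its completion is a regular local ring modulo
one element. In that case $\mu(\m)\leq d+1$.

The Hilbert function of a one-dimensional Cohen-Macaulay ring can decrease
\cite{HW}, although not in embedding dimension three, by Elias \cite{El}. For
modules, the basic positive result is the main theorem of \cite{P1}.

\begin{thm}[Puthenpurakal]\label{main}
Every MCM module over a hypersurface ring of dimension $d>0$ has a
non-decreasing Hilbert function.
\end{thm}

The difficulty is that $G(M)$ can have depth zero, and then no linear form
embeds each graded piece of $G(M)$ in the next. The proof in \cite{P1} passes to
the completion and resolves $M$ over a regular local ring $Q$. It makes
$L_1(M)=\bigoplus_n\Tor_1^Q(Q/\n^{n+1},M)$ a graded module over a polynomial
ring, finds a regular sequence of length two on it, and compares Hilbert series.
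The sequel \cite{P2} reduces further cases to that argument, and \cite{P3} adapts
it to other one-dimensional rings. We know of no other proof valid in all
dimensions.

Our proof takes place inside $M$. Write $\m=J+(z)$, where $J=(x_1,\ldots,x_d)$ is
a parameter ideal. The map
\[
\m^nM/J^{n+1}M\xrightarrow{\ z\ }\m^{n+1}M/J^{n+1}M
\]
is onto, so its kernel has length $H(M,n)$. Multiplication by $x_1$ embeds this
kernel in the next one, because $x_1,\ldots,x_d$ is an $M$-regular sequence. This
is the whole argument. Since only the number of generators of $\m$ matters, it
also proves the first part of the following result.

\begin{thm}\label{ideals}
Suppose that $d>0$, that $M$ is MCM, and that $I$ is an $\m$-primary ideal with
$\mu(I)\leq d+1$. Then for all $n\geq 0$:
\begin{enumerate}[\rm \quad 1.]
\item $H_I(M,n+1)\geq H_I(M,n)$.
\item More precisely, $(n+1)H_I(M,n+1)\geq (n+d)H_I(M,n)$.
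\end{enumerate}
\end{thm}

For rings containing a field, part 1 is \cite[Theorem 3.6]{P1}. We have not found
the mixed characteristic case, or part 2, in the literature.

In \cite{P1}, Theorem \ref{main} is deduced from a statement on modules of
projective dimension at most one \cite[Theorem 3.3]{P1}, which also covers
complete intersections of codimension two. We do not need that statement. To
recover all the monotonicity results of \cite{P1}, we prove it as well, in a
slightly more general form.

\begin{thm}\label{square}
Let $(Q,\n)$ be a Noetherian local ring with $\depth G(Q)\geq 2$. If a $Q$-module
$M$ has a presentation $Q^a\to Q^b\to M\to 0$ with $a\leq b$, in particular if
$\pd_QM\leq 1$, then its Hilbert function is non-decreasing.
\end{thm}

The idea of looking for injective multiplication maps on auxiliary modules,
in place of $G(M)$, comes from \cite{P1}. Our proof of Theorem \ref{square} is a
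condensed form of the one given there, and it suggested the kernels above
(Remark \ref{origin}). In dimension one there is a familiar argument for
$I=(x,z)$, based on the surjections
$z\colon I^nM/xI^{n-1}M\to I^{n+1}M/xI^nM$. Quotients of this kind also occur in
the study of Sally modules of almost complete intersections
\cite[Section 3]{GGHV}. Our contribution is to divide source and target by the
\emph{same} submodule $J^{n+1}M$ and to compare the kernels, which works in every
dimension.

The paper is arranged as follows. Section 1 recalls three textbook facts.
Section 2 contains the argument sketched above. Theorems \ref{main},
\ref{ideals}.1 and \ref{square} are proved in Section 3, and
Theorem \ref{ideals}.2 in Section 4.

\section{Preliminaries}

\begin{remark}\label{generators}
\emph{An $\m$-primary ideal $I$ with $\mu(I)\leq d+1$ can be written as
$(x_1,\ldots,x_d,z)$, where $x_1,\ldots,x_d$ is a system of parameters of $A$.}

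Indeed, let $i<d$ and suppose that $x_1,\ldots,x_i\in I$ are linearly independent
modulo $\m I$, with $\dim A/(x_1,\ldots,x_i)=d-i$. The ideal $I$ lies in no
minimal prime of $(x_1,\ldots,x_i)$. By Nakayama's lemma it does not lie in
$\m I+(x_1,\ldots,x_i)$ either. Prime avoidance, which allows one of the ideals
to be non-prime, gives $x_{i+1}\in I$ outside all of these ideals, and the
induction continues. After $d$ steps at most one more generator is needed.
\end{remark}

\begin{remark}\label{rees}
If $M$ is MCM, every system of parameters $x_1,\ldots,x_d$ of $A$ is an
$M$-regular sequence \cite[Theorem 2.1.2]{BH}. For $J=(x_1,\ldots,x_d)$, Rees's
theorem \cite[Theorem 1.1.8]{BH} then says that
\[
G_J(M)\cong (M/JM)[X_1,\ldots,X_d],
\]
where the class of $x_i$ in $J/J^2$ acts as $X_i$.
\end{remark}

\begin{remark}\label{inject}
Let $J$ be an ideal and $x\in J$. \emph{If the class $x^*\in J/J^2$ is regular on
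$G_J(M)$, then $x\colon M/J^nM\to M/J^{n+1}M$ is injective for all $n\geq 0$.}
For if $m\in J^jM\setminus J^{j+1}M$ with $j<n$, then $xm$ lies outside
$J^{j+2}M$, which contains $J^{n+1}M$.
\end{remark}

\section{Basic Construction}

\begin{proposition}\label{key}
Let $I=J+(z)$, where $J$ is an ideal with $\lambda(M/JM)<\infty$. For $n\geq 0$ set
\[
W_n=\ker\Big(I^nM/J^{n+1}M\xrightarrow{\ z\ }I^{n+1}M/J^{n+1}M\Big).
\]
\begin{enumerate}[\rm \quad 1.]
\item $\lambda(W_n)=H_I(M,n)$.
\item If $x\in J$ and $x^*$ is regular on $G_J(M)$, then multiplication by $x$
embeds $W_n$ in $W_{n+1}$. Hence $H_I(M,n)\leq H_I(M,n+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Since $I^{n+1}=J^{n+1}+zI^n$, the map defining $W_n$ is onto. Thus
\[
\lambda(W_n)=\lambda(I^nM/J^{n+1}M)-\lambda(I^{n+1}M/J^{n+1}M)
=\lambda(I^nM/I^{n+1}M).
\]

2. If $m\in I^nM$ and $zm\in J^{n+1}M$, then $xm\in I^{n+1}M$ and
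$zxm\in J^{n+2}M$. So the map $x\colon M/J^{n+1}M\to M/J^{n+2}M$ takes $W_n$ into
$W_{n+1}$. It is injective by Remark \ref{inject}.
\end{proof}

\section{Monotonicity}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ideals}.1]
Theorem \ref{main} is the case $I=\m$ of Theorem \ref{ideals}.1. Write $I=J+(z)$
with $J=(x_1,\ldots,x_d)$ as in Remark \ref{generators}. By Remark \ref{rees},
$x_1^*$ is regular on $G_J(M)$. Now apply Proposition \ref{key}.
\end{proof}

Here is what the construction gives for a module with $\depth G(M)=0$.

\begin{example}
The following module appears in \cite[Example 3.4]{P1}. Let $k$ be a field and
$A=k[[x,z]]/(z^3)$. Let $M$ be the free $k[[x]]$-module with basis $u,v,w$, on
which $z$ acts by
\[
zu=0,\qquad zv=w,\qquad zw=xu.
\]
Then $u\notin\m M$, but $xu=z^2v\in\m^2M$ and $zu=0$. So every linear form kills
the class of $u$ in $G(M)$. With $I=\m$ and $J=(x)$, the first kernels have the
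$k$-bases
\[
W_0=\langle u,\,w\rangle,\qquad
W_1=\langle xu,\,xw\rangle,\qquad
W_2=\langle xu,\,x^2u,\,x^2w\rangle .
\]
Their dimensions $2,2,3$ are the first values of the Hilbert function, and
multiplication by $x$ embeds each in the next.
\end{example}

We turn to Theorem \ref{square}. Again we exhibit modules of length $H(M,n)$ and
injections between them.

\begin{proof}[Proof of Theorem \ref{square}]
Replacing $Q$ by $Q[X]_{\n Q[X]}$ changes neither the hypotheses nor the Hilbert
function, so we may take the residue field to be infinite. Then there are
$x,y\in\n$ whose classes $x^*,y^*\in\n/\n^2$ form a $G(Q)$-regular sequence
\cite[Proposition 1.5.12]{BH}. Add $b-a$ zero columns to the presentation matrix,
so that $M$ is the cokernel of an endomorphism $\phi$ of $F=Q^b$.

Let $K_n$ be the kernel of $\phi$ on $F/\n^nF$. The kernel and cokernel of an
endomorphism of a module of finite length have the same length, so
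$\lambda(K_n)=\lambda(M/\n^nM)$. Put $\ov{F}=F/xF$. By Remark \ref{inject} the
sequence
\[
0\xar F/\n^nF\xrightarrow{\ x\ }F/\n^{n+1}F\xar \ov{F}/\n^{n+1}\ov{F}\xar 0
\]
is exact, and its maps commute with $\phi$. Hence the image $V_n$ of $K_{n+1}$ in
$\ov{F}/\n^{n+1}\ov{F}$ is isomorphic to $K_{n+1}/xK_n$, and
\[
\lambda(V_n)=\lambda(K_{n+1})-\lambda(K_n)=H(M,n).
\]
Remark \ref{inject} also gives $xF\cap\n^{n+1}F=x\n^nF$ for all $n$. Therefore
$G(\ov{F})=G(F)/x^*G(F)$, on which $y^*$ is regular. So
$y\colon\ov{F}/\n^{n+1}\ov{F}\to\ov{F}/\n^{n+2}\ov{F}$ is injective. It takes
$V_n$ into $V_{n+1}$, because $yK_{n+1}\subseteq K_{n+2}$.
\end{proof}

\begin{corollary}[{\cite[Corollary 3.5]{P1}}]
A complete intersection $A$ of codimension two and dimension $d>0$ has a
non-decreasing Hilbert function.
\end{corollary}

\begin{proof}
Write $\widehat{A}=S/(f,g)$ with $S$ regular of dimension $d+2$, and put
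$Q=S/(f)$. The ring $G(Q)$ is a polynomial ring modulo one non-zero form, so it
has depth $d+1\geq 2$. Apply Theorem \ref{square} to $Q/gQ$.
\end{proof}

\begin{remark}\label{origin}
When $a=b$ and $\phi$ is injective, $K_{n+1}=\Tor_1^Q(Q/\n^{n+1},M)$, and
$\bigoplus_nV_n$ is the module $L_1(M)/XL_1(M)$ of \cite{P1}. The modules $W_n$
were found by forming $V_n$ for the endomorphism $T-z$ of $M[T]$, filtered by the
powers of $(J,T)$, with $T$ in the role of $x$. The outcome can be described in
terms of $M$ alone, and Proposition \ref{key} verifies its properties directly.
\end{remark}

\section{Rate of Growth}

So far we have multiplied $W_n$ by $x_1$ only. Using all of $x_1,\ldots,x_d$
gives Theorem \ref{ideals}.2. We need the following lemma, which combines
Macaulay's passage to leading terms with a standard double count of monomials.

\begin{lemma}\label{count}
Let $E$ be an $A$-module of finite length and $P=E[X_1,\ldots,X_d]$. If
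$U\subseteq P_j$ and $U'\subseteq P_{j+1}$ are $A$-submodules with
$X_iU\subseteq U'$ for all $i$, then
\[
(j+1)\lambda(U')\geq (j+d)\lambda(U).
\]
\end{lemma}

\begin{proof}
Order the monomials lexicographically. For $|\alpha|=j$, consider the elements of
$U$ that involve no monomial greater than $X^\alpha$, and let
$C_\alpha\subseteq E$ be the module of their coefficients at $X^\alpha$. The
$C_\alpha$ are the successive quotients of a filtration of $U$, so
$\lambda(U)=\sum_\alpha\lambda(C_\alpha)$. Define $C'_\beta$ from $U'$ in the same
way, for $|\beta|=j+1$. Multiplication by $X_i$ preserves the order, so
$C_\alpha\subseteq C'_{\alpha+\varepsilon_i}$, where $\varepsilon_i$ is the
$i$-th unit vector. Therefore
\begin{align*}
(j+1)\lambda(U')=\sum_{\beta}\sum_{i=1}^d\beta_i\,\lambda(C'_\beta)
&=\sum_{\alpha}\sum_{i=1}^d(\alpha_i+1)\,\lambda(C'_{\alpha+\varepsilon_i})\\
&\geq\sum_{\alpha}(j+d)\,\lambda(C_\alpha)=(j+d)\lambda(U).\qedhere
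\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideals}.2]
Write $I=J+(z)$ as in Remark \ref{generators}, and identify $G_J(M)$ with
$P=(M/JM)[X_1,\ldots,X_d]$ by Remark \ref{rees}. The preimage of $W_n$ in $M$ is
\[
U_n=\{m\in I^nM\mid zm\in J^{n+1}M\},
\]
and $JU_n\subseteq U_{n+1}$. For $0\leq j\leq n$ let $U_{n,j}$ be the image of
$U_n\cap J^jM$ in $P_j=J^jM/J^{j+1}M$. These are the successive quotients of a
filtration of $W_n$, so Proposition \ref{key}.1 gives
$H_I(M,n)=\sum_{j=0}^n\lambda(U_{n,j})$. Also $X_iU_{n,j}\subseteq U_{n+1,j+1}$
for all $i$. Since $(j+d)/(j+1)$ is non-increasing in $j$, Lemma \ref{count}
yields
\[
H_I(M,n+1)\geq\sum_{j=0}^{n}\lambda(U_{n+1,j+1})
\geq\sum_{j=0}^{n}\frac{j+d}{j+1}\,\lambda(U_{n,j})
\geq\frac{n+d}{n+1}\,H_I(M,n).\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{ideals}.2 says that $H_I(M,n)/\binom{n+d-1}{d-1}$ is non-decreasing.
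In particular $H_I(M,n)$ is strictly increasing if $d\geq 2$ and $M\neq 0$. The
estimate is sharp already in the setting of Theorem \ref{main}. For
$A=k[[x_1,\ldots,x_d,z]]/(z^2)$ and $M=A/(z)$ we have
$H(M,n)=\binom{n+d-1}{d-1}$, so equality holds for every $n$.
\end{remark}

\end{document}
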